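# When the Interpolatory Weighted-$\mathcal H_2$ Conditions Are Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal reduced model in a weighted $\mathcal H_2$ norm satisfies Hermite interpolation conditions. We determine exactly the real rational weights for which the converse holds near every system of the target order. Up to all-pass factors, they are the weights of order at most one, the second-order band-pass filters, and the biquadratic filters with nonreal zeros that satisfy one explicit inequality. For these weights the conditions have a single solution, which is the global minimizer. Every other rational weight admits non-optimal solutions at all sufficiently large orders, even when the optimal error is zero.

## 1 Introduction

Let $G(s)=\mathbf c^T(s\mathbf E-\mathbf A)^{-1}\mathbf b$ be the transfer function of a real, stable, strictly proper single-input/single-output system. Let $W\neq0$ be a real, stable, proper rational weight, and put
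$$\langle G,H\rangle_W=\frac1{2\pi}\int_{-\infty}^\infty \overline{G(i\omega)}H(i\omega)|W(i\omega)|^2\,d\omega .$$
Write $\Sigma_r$ for the real, stable, strictly proper systems of order exactly $r$. The weighted-$\mathcal H_2$ reduction problem is
$$\text{minimize }\ \|G-G_r\|_W\ \text{ over real stable strictly proper } G_r \text{ of order at most } r. \tag{1}$$

### 1.1 Optimality by interpolation

Let $\mathfrak F[G]$ be the orthogonal projection of $G(s)W(s)W(-s)$ onto $\mathcal H_2$. Anić, Beattie, Gugercin and Antoulas [1] gave a pole–residue formula for $\mathfrak F$ and proved the following.

**Theorem 1** [1]. *Suppose that $W$ has simple poles. If $G_r$ solves (1) and has simple poles $\lambda_1,\dots,\lambda_r$, then $\mathfrak F[G_r]$ and $\mathfrak F[G]$ have the same value and the same first derivative at each $-\lambda_k$.*

For $W=1$ these are the conditions of Meier and Luenberger [8,5]. Breiten, Beattie and Gugercin [2] extended Theorem 1 to multivariable systems. We allow repeated poles in both $W$ and $G_r$, and use the conditions in the form
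$$\mathfrak F[G-G_r]\ \text{ vanishes to order at least } 2m \text{ at } -\lambda,\ \text{ for each pole } \lambda \text{ of } G_r \text{ of multiplicity } m. \tag{C}$$

### 1.2 The converse problem

The conditions (C) are only necessary. For no weight are they sufficient for every $G$ (Remark 10). The natural setting for a converse is a system that is close to one of order $r$.

The limiting case $G\in\Sigma_r$ has a long history. It asks whether the output-error criterion of system identification, with input spectrum $|W|^2$, has a unique stationary point. Sufficient conditions and counterexamples appear in the work of Söderström [9], Söderström and Stoica [10], and Fan and Nayeri [4]. Conditions on the input spectrum that ensure convergence of descent methods are studied in [3].

The closest earlier work is that of Leblond, Saff and Wielonsky [7], who call the uniqueness property *consistency*. They work on the unit circle, allow more general numerator degrees, and show that for rational weights consistency holds only under restrictive conditions. To our knowledge, the earlier positive results that hold at every order in the present setting cover only white and first-order autoregressive spectra. After a Möbius transformation these correspond to case (i) of Section 2.2, and we claim no novelty for consistency in that case.

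Theorem 4 decides the question for every rational weight. It exhibits two further families of consistent weights and proves that there are no others. For all three families, it also makes (C) necessary and sufficient for global optimality on a neighborhood of each system in $\Sigma_r$. This neighborhood contains systems of arbitrarily high or infinite order.

**An illustrative example: controller reduction.** The application in [1] has $W=P/(1+PG)$, where $P$ is the plant and $G$ the controller. This weight is strictly proper when $P$ is. Among strictly proper weights, Theorem 4 leaves only $\kappa/(s+m_0)$ and $\kappa s/(s^2+m_1s+m_0)$, up to all-pass factors. The second-order Butterworth filter already fails at $r=3$ (Section 3.1).

## 2 Sufficient conditions for weighted-$\mathcal H_2$ optimality

Let $\mathcal P_m$ be the real polynomials of degree at most $m$, with $\mathcal P_{-1}=\{0\}$, and put $f^*(s)=f(-s)$. A real polynomial is *Hurwitz* if its leading coefficient is positive and its roots lie in the open left half-plane. Write
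$$\Phi=WW^*=\frac{NN^*}{MM^*}$$
in lowest terms. Here $M$ is monic and Hurwitz of degree $p$, and $N\in\mathcal P_p$ has no roots in the open right half-plane. The norm depends only on the *reduced weight* $N/M$.

For $0<\eta<1$ let
$$\Omega_\eta=\{\operatorname{Re}s>-\eta\}\cup\{|s|>1/\eta\}\cup\{\infty\}.$$
Let $\mathcal A_\eta$ be the space of bounded analytic functions on $\Omega_\eta$ that are real on the real axis and vanish at $\infty$, with the supremum norm. Every stable strictly proper system lies in some $\mathcal A_\eta$. By the Schwarz lemma at $\infty$, convergence in $\mathcal A_\eta$ implies convergence in $\|\cdot\|_W$.

For $G\in\mathcal A_\eta$ we have $\mathfrak F[G]=\Phi G-t/M^*$, where $t\in\mathcal P_{p-1}$ is the unique polynomial that removes the poles in the right half-plane. Moreover, $\langle G,H\rangle_W=\langle\mathfrak F[G],H\rangle_{\mathcal H_2}$.

### 2.1 A polynomial representation of the conditions

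The next two lemmas are weighted forms of a classical theorem of Walsh. See [6] for the unweighted statement and [7] for the weighted problem on the circle.

**Lemma 2.** *A model $G_r=b/q\in\Sigma_r$ is a stationary point of (1) if and only if (C) holds.*

**Proof:** Since $b$ and $q$ are coprime, the tangent space of $\Sigma_r$ at $G_r$ is $\mathcal P_{2r-1}/q^2$. Its complex span has the basis $(s-\lambda)^{-j}$, $1\le j\le2m$, where $\lambda$ runs over the poles and $m$ is the multiplicity of $\lambda$. The $\mathcal H_2$ inner product of $(s-\lambda)^{-j}$ with $F$ is a nonzero multiple of $F^{(j-1)}(-\bar\lambda)$. Take $F=\mathfrak F[G-G_r]$. $\square$

**Lemma 3.** *Let $G_0=b_0/d$ and $G_r=b/q$ lie in $\Sigma_r$, with $d,q$ Hurwitz of degree $r$. Put $u=b_0q-bd$, and let $G=G_0+H$ with $H\in\mathcal A_\eta$. Then (C) holds if and only if*
$$(u+Hqd)\,NN^*=h\,q^{*2}M^*+t\,qdM \tag{2}$$
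*for some $t\in\mathcal P_{p-1}$ and some $h$ that is analytic on $\Omega_\eta\setminus\{\infty\}$ and $O(s^{p-1})$ at $\infty$. If $H=0$, then $h\in\mathcal P_{p-1}$.*

**Proof:** Let $e=G-G_r=H+u/(qd)$. Multiplying $\mathfrak F[e]=\Phi e-t/M^*$ by $qdMM^*$ gives (2) with $h=\mathfrak F[e]\,qdM/q^{*2}=O(s^{p-1})$. By (2), $h$ is analytic at the finite points of $\Omega_\eta$ with $\operatorname{Re}s\le0$. It is analytic for $\operatorname{Re}s>0$ exactly when (C) holds.

Conversely, (2) says that $\Phi e-t/M^*=hq^{*2}/(qdM)$. This function is analytic in the right half-plane, so it equals $\mathfrak F[e]$, and (C) follows. If $H=0$, then $h$ is rational and has no finite poles. $\square$

We shall read (2) modulo the zeros of $\Phi$. Let $Z$ be the zero divisor of $\Phi$ on the Riemann sphere. It consists of the roots of $NN^*$, together with $\infty$ counted $2(p-\deg N)$ times. It has degree $2p$ and is invariant under $s\mapsto-s$ and under conjugation.

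An element of $\mathcal P_m$ has *nominal degree* $m$, and nominal degrees add in products. For $f$ of nominal degree $m$, the order of vanishing at $\infty$ means that of $f/s^m$. We write $f\equiv0$ if $f$ vanishes on $Z$, counting multiplicities, and call the resulting classes *jets*. We use the following facts and terms.

- The real jets of a given nominal degree form a space of dimension $2p$. The space $\mathcal P_m$ maps onto it when $m\ge2p-1$.
- For $f\in\mathcal P_m$ with $m\geq 2p$, we have $f\equiv0$ if and only if $f\in NN^*\mathcal P_{m-2p}$.
- A *unit* is a function or jet that vanishes at no point of $Z$. In particular, $M$ is a unit.
- An $f$ of even nominal degree is *even on $Z$* if $f\equiv f^*$. This amounts to $p$ real linear conditions.

### 2.2 A classification of the weights

Let $\mathcal W$ be the set of weights whose reduced form, after a frequency scaling $s\mapsto\omega_0s$, is one of the following:

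**(i)** any weight with $p\le1$;

**(ii)** $\displaystyle \frac{\kappa s}{s^2+m_1s+m_0}$;

**(iii)** $\displaystyle \kappa\,\frac{s^2+2\zeta s+1}{s^2+m_1s+m_0}$, where $0\le\zeta<1$ and, with $\delta=\sqrt{1-\zeta^2}$,
$$\left|(1+m_0)^2-4\delta^2m_0-m_1^2\right|\le2\delta m_1(1+m_0). \tag{3}$$

**Theorem 4.** *For a nonzero real, stable, proper rational weight $W$, the following are equivalent.*

**(a)** *$W\in\mathcal W$.*

**(b)** *For every $r\ge1$, $G_0\in\Sigma_r$ and $\eta\in(0,1)$ there is an $\varepsilon>0$ with the following property. If $G=G_0+H$ and $\|H\|_{\mathcal A_\eta}<\varepsilon$, then (C) has exactly one solution in all of $\Sigma_r$, and this solution is the unique global minimizer of (1).*

**(c)** *For infinitely many $r$, every $G\in\Sigma_r$ has $G_r=G$ as its only solution of (C) in $\Sigma_r$.*

*If $W\notin\mathcal W$, then for every sufficiently large $r$ there are $G\ne G_r$ in $\Sigma_r$, both with simple poles, that satisfy (C).*

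Taking $H=0$ shows that (b) implies (c). Section 2.3 proves that (a) implies (b). Section 2.4 proves the last assertion, which shows that (c) implies (a).

### 2.3 Weights for which the conditions suffice

We first introduce coordinates for weights with two nonreal zeros. Let $p=2$ and $N=\kappa(s^2+2\zeta s+1)$ with $0\le\zeta<1$, and put $a=\zeta+i\delta$. Then $Z=\{\pm a,\pm\bar a\}$, where $\pm i$ are counted twice if $\zeta=0$. For a real unit $f$, define
$$\varphi(f)=\arg\frac{f(-a)}{f(a)}\pmod{2\pi},\qquad \ell(f)=\frac1\zeta\log\left|\frac{f(a)}{f(-a)}\right|.$$
Put $S(x)=\delta\zeta^{-1}\sinh(\zeta x)$. For $\zeta=0$ we use the limits $\ell(f)=2\operatorname{Re}\big(f'(i)/f(i)\big)$ and $S(x)=x$.

Both $\varphi$ and $\ell$ are additive on products and change sign under $f\mapsto f^*$. A unit is even on $Z$ exactly when $\varphi(f)=0$ and $\ell(f)=0$.

For $f=f_2s^2+f_1s+f_0$ and $\rho=|f(a)f(-a)|$, expanding $f(-a)\overline{f(a)}$ and $|f(a)|^2-|f(-a)|^2$ gives
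$$\begin{aligned}\rho\,S(\ell(f))&=2\delta f_1(f_0+f_2),\\ \rho\sin\varphi(f)&=2\delta f_1(f_2-f_0),\\ \rho\cos\varphi(f)&=(f_0+f_2)^2-4\delta^2f_0f_2-f_1^2.\end{aligned}\tag{4}$$
In particular, (3) says that $|\cos\varphi(M)|\le S(\ell(M))$.

**Lemma 5.** *In this setting:*

1. *A nonconstant Hurwitz unit $f$ satisfies $\ell(f)>0$ and $|\sin\varphi(f)|\le S(\ell(f))$.*
2. *A product $k$ of two nonzero elements of $\mathcal P_1$ satisfies $|S(\ell(k)/2)|\le|\sin(\varphi(k)/2)|$.*

**Proof:** Part 1 follows from (4) for linear and quadratic factors. It passes to products because $|\sin|$ is subadditive and $S$ is superadditive on $[0,\infty)$.

For part 2, (4) gives $S(\ell_j)=-\sin\varphi_j$ for each of the two factors. Adding these identities, we obtain
$$S\Big(\frac{\ell_1+\ell_2}2\Big)\cosh\frac{\zeta(\ell_1-\ell_2)}2=-\sin\frac{\varphi_1+\varphi_2}2\,\cos\frac{\varphi_1-\varphi_2}2 ,$$
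which implies the claim. $\square$

The next proposition excludes nontrivial solutions of (2), in a form that survives limits.

**Proposition 6.** *Let $W\in\mathcal W$ with $p\ge1$, and let $d$ be Hurwitz of degree $r\ge1$. Let $h_j,t_j$ be real jets of nominal degree $p-1$ that converge to nonzero polynomials $h,t\in\mathcal P_{p-1}$. Then there are no Hurwitz polynomials $q_j$ of degree $r$ and real numbers $c_j$ such that, for all $j$,*
$$h_jq_j^{*2}M^*\equiv c_j\,t_jq_jdM. \tag{5}$$

**Proof:** Suppose that (5) holds. If $c_j=0$, then $h_j$ vanishes on the part of $Z$ outside the open right half-plane, which has degree at least $p$. Since $h\neq0$, we may therefore assume $c_j\ne0$ for all $j$. Cross-multiplying (5) with its reflection under $s\mapsto-s$ gives
$$k_jD_j^*\equiv k_j^*D_j,\qquad k_j=h_jt_j^*,\qquad D_j=q_j^3dM^2. \tag{6}$$
Here $D_j$ is Hurwitz and $k_j\to k=ht^*\ne0$.

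*Case (i).* The limit $k$ is a constant. If $Z=\{a,-a\}$ with $a>0$, then
$$\left|\frac{k_j(-a)}{k_j(a)}\right|=\left|\frac{D_j(-a)}{D_j(a)}\right|\le\left|\frac{d(-a)}{d(a)}\right|<1,$$
although the left side tends to $1$. If $Z$ is a double point at $0$, then
$$\frac{k_j'(0)}{k_j(0)}=\frac{D_j'(0)}{D_j(0)}\ge \frac{d'(0)}{d(0)}>0,$$
although the left side tends to $0$. A double point at $\infty$ is treated by the substitution $s\mapsto1/s$.

*Case (ii).* Now $Z$ consists of double points at $0$ and $\infty$. Write $k_j=\alpha_j+\beta_js+O(s^2)$ at $0$ and $k_j=\gamma_js^2+\beta_j's+O(1)$ at $\infty$. Both $\beta_j$ and $\beta_j'$ tend to the middle coefficient $\beta$ of $k$.

By (6), $\beta_j=A_j\alpha_j$ and $\beta_j'=A_j'\gamma_j$. Here $A_j=D_j'(0)/D_j(0)\ge m_1/m_0>0$, and $A_j'\ge m_1>0$ is minus the sum of the roots of $D_j$. If $\beta=0$, it follows that $k=0$. Hence $\beta\ne0$, and $\alpha_j\gamma_j>0$ for large $j$.

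On the other hand, (5) shows that $h_j(0)$ is a positive multiple of $c_jt_j(0)$. The same holds for the leading coefficients at $\infty$. Since $k_j=h_jt_j^*$, this gives $c_j\alpha_j\ge0$ and $c_j\gamma_j\le0$, a contradiction.

*Case (iii).* The polynomial $k$ has only real roots, so $k_j$ is a unit for large $j$. By (6), $D_j$ is then a unit with the same $\varphi$ and $\ell$ as $k_j$. Put $\mu=\ell(M)>0$ and $\varphi_0=\varphi(M)$, and write
$$\ell(k)=2(\mu+x),\qquad\varphi(k)=2(\varphi_0+y).$$
Then $\ell(q_j^3d)\to2x$ and $\varphi(q_j^3d)\to2y$. Lemma 5(1) gives $2x\ge\ell(d)>0$ and $|\sin2y|\le S(2x)$.

Let $\sigma=\max(|\sin\varphi_0|,|\cos\varphi_0|)$. By Lemma 5(1) and (3), $\sigma\le\min(1,S(\mu))$. Therefore
$$\sin^2(\varphi_0+y)\le\sigma^2(1+|\sin2y|)\le S(\mu)^2+S(\mu)S(2x).$$
Also,
$$S(\mu+x)^2-S(\mu)^2=S(2\mu+x)S(x)>2S(\mu)\cosh(\zeta x)S(x)=S(\mu)S(2x).$$
Thus $|\sin(\varphi(k)/2)|<S(\ell(k)/2)$, contrary to Lemma 5(2). $\square$

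**Proof of Theorem 4, (a) implies (b):** Let $G_0=b_0/d$. Write each model of order at most $r$ as $b/q$, with $q$ Hurwitz of degree $r$. Normalize $q$ and $d$ to have coefficient norm one, so that $|q(i\omega)|\le C|1+i\omega|^r$ with $C$ independent of $q$.

The kernel of the linear map $(b,q)\mapsto u=b_0q-bd$ is spanned by $(b_0,d)$. Hence $u\to0$ implies $(b,q)\to(b_0,d)$.

*Step 1: all solutions of (C) approach $G_0$ as $H\to0$.* Let $H_j\to0$ in $\mathcal A_\eta$, and let $b_j/q_j\in\Sigma_r$ satisfy (C) for $G_0+H_j$. Let $u_j,h_j,t_j$ be as in Lemma 3.

A model belongs to its own tangent space, so $\|b_j/q_j\|_W\le\|G_0+H_j\|_W$. Hence the $b_j$ are bounded. Pass to a subsequence with $b_j\to b$, $q_j\to q\ne0$ and $u_j\to u$. The limit $q$ has no roots in the open right half-plane. Reading (2) at the roots of $M^*$ therefore shows that $t_j$ converges, say to $t$.

The boundary of $\Omega_{\eta/2}$ is a compact subset of $\Omega_\eta$ in the open left half-plane. On it, $h_j$ converges uniformly to
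$$h=\frac{uNN^*-tqdM}{q^{*2}M^*}.$$
The maximum principle for $h_j/(s+1)^{p-1}$ extends the convergence to $\Omega_{\eta/2}$. So $h$ has no finite poles and is $O(s^{p-1})$, that is, $h\in\mathcal P_{p-1}$.

Suppose that $h\ne0$. Write $t_j=-c_j\hat t_j$ with $\hat t_j$ of coefficient norm one, and pass to a subsequence along which $\hat t_j$ converges. By (2), the congruence (5) holds with $\hat t_j$ at the points of $Z$ in $\Omega_{\eta/2}$. At the remaining points, define the jet of $h_j$ by that congruence. These jets converge to the jet of $h$, because $q^{*2}M^*$ does not vanish there. This contradicts Proposition 6.

Thus $h=0$ and $uNN^*=tqdM$. For $W\in\mathcal W$, the divisor $Z$ either avoids the extended imaginary axis or lies on it.

- In the first case, $t$ vanishes at the $p$ points of $Z$ in the right half-plane, so $t=0$.
- In the second case, $d$ is coprime to $NN^*$. So $d$ divides $u$, hence $d$ divides $q$, and $q=d$. Then $qdM$ is a unit, and again $t=0$.

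In both cases $u=0$. Since this argument applies to every subsequence, $(b_j,q_j)\to(b_0,d)$.

*Step 2: uniqueness and optimality.* Use the coefficients of $b/q$, with $q$ monic, as coordinates on $\Sigma_r$. For $H=0$, the Hessian of $\|G-G_r\|_W^2$ at $G_0$ is twice the Gram matrix of a basis of the tangent space. It is therefore positive definite. Hence there is a closed coordinate ball $B\subset\Sigma_r$ about $G_0$ on which the squared error is strictly convex for all small $H$.

Any model with error at most $\|G-G_0\|_W$ satisfies $\|u/(qd)\|_W\le2\|H\|_W$. Its $u$ is then small, so it lies in the interior of $B$ when $H$ is small. Consequently the minimizer over $B$ is an interior point and is the unique global minimizer of (1). By Lemma 2 and strict convexity, it is the only solution of (C) in $B$. By Step 1 there is no solution outside $B$. $\square$

### 2.4 Spurious solutions for all other weights

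Throughout this subsection $p\ge2$. We first reduce the construction to an evenness condition and a sign condition.

**Lemma 7.** *Let $c$ be a Hurwitz unit of degree at least $2p$, and put $L=Mc^2$. Suppose that $h,t\in\mathcal P_{p-1}$ and a Hurwitz polynomial $d_0$ of even degree are units such that*

**(E)** *$ht^*L^{*2}d_0^*$ is even on $Z$;*

**(S)** *$hL^*/(tL)$ has the same sign at all points of $Z\cap[0,\infty]$.*

*Then, for every large $r$ with the parity of $\deg c$, there are $G\ne G_r$ in $\Sigma_r$ with simple poles that satisfy (C).*

**Proof:** Let $\mathcal K$ be the group of jets of the functions
$$\kappa\prod_j\frac{s^2+\nu_j^2}{s^2+\omega_j^2},$$
where $\kappa\ne0$, $\nu_j,\omega_j>0$, and all factors are units. We claim that $\mathcal K$ contains every even unit of nominal degree zero whose sign is constant on $Z\cap[0,\infty]$.

In the variable $x=s^2$, even jets are jets on a divisor of degree $p$. Fix distinct admissible $\omega_1,\dots,\omega_{p-1}$. Each even jet is uniquely of the form $g(x)/\prod_j(x+\omega_j^2)$ with $g\in\mathcal P_{p-1}$. For jets near $1$, the polynomial $g$ has $p-1$ negative roots. Thus $\mathcal K$ contains a neighborhood of $1$, and hence the identity component of the group of even units.

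That component consists of the units that are positive at every real or infinite point of the divisor in $x$. The sign at a single negative point can be changed by placing $-\nu^2$ and $-\omega^2$ close to it on opposite sides. The overall sign is changed by $\kappa$. This proves the claim.

Now let $q_1=(s^2+\nu^2)^{(\deg d_0)/2}$ be a unit. By (E) and (S), the function
$$\frac{hL^*q_1}{tLd_0}=\frac{(ht^*L^{*2}d_0^*)\,q_1}{tt^*\,LL^*\,d_0d_0^*}$$
belongs to $\mathcal K$. It is therefore congruent to $\kappa d_2/q_2$, where $d_2$ and $q_2$ are products of equally many unit factors $s^2+\omega^2$. Their common degree can be increased by any even number.

Replace $t$ by $-\kappa t$, and set $q=cq_1q_2$ and $d'=d_0d_2$. Since $q_1q_2$ is an even polynomial, we obtain
$$hq^{*2}M^*+t\,q\,d'M\,c\equiv0. \tag{7}$$
The degree $r=\deg q=\deg(cd')$ may be any large integer with the parity of $\deg c$.

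Perturb $q$ and $d'$ slightly to Hurwitz units of the same degrees, so that $q$ has simple roots and is coprime to $h$. The product $tqd'M$ is a unit, and $\mathcal P_{\deg c}$ maps onto the jets. A small change in the last factor $c$ therefore restores (7), and that factor remains Hurwitz.

Put $d=cd'$, using the corrected factor. Adding $\epsilon NN^*$ to $d$ preserves the congruence. For all but finitely many small $\epsilon$, the resulting $d$ is a Hurwitz unit with simple roots that is coprime to $qh$.

We now have
$$hq^{*2}M^*+tqdM=uNN^*,\qquad u\in\mathcal P_{2r-1}.$$
At each root of $qd$ the left side equals $hq^{*2}M^*$, which is nonzero there. So $u$ is coprime to $qd$. Partial fractions give $u/(qd)=G-G_r$, where $G,G_r\in\Sigma_r$ have denominators $d$ and $q$ respectively. Lemma 3 gives (C). $\square$

Zeros of the weight on the axis need one more lemma. Let $Z_0$ be the part of $Z$ on the extended imaginary axis, and let its degree be $2p_0$.

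**Lemma 8.** *Let $D_0$ be Hurwitz, and let $n_1\ge2p$ be such that $\deg D_0+n_1-p_0$ is even. For every Hurwitz $d_1$ of degree $n_1$ outside a proper algebraic set, there is a Hurwitz $k_0$ of degree $p_0$ such that $k_0(D_0d_1)^*$ is even on $Z_0$.*

**Proof:** If $p_0=0$, take $k_0=1$. Otherwise put $D=D_0d_1$. The requirement is a system of $p_0$ homogeneous linear equations for $k_0\in\mathcal P_{p_0}$.

Choose one $d_1\in\mathcal P_{n_1}$, not necessarily Hurwitz, for which $D$ agrees on $Z_0$ with $\hat k=(s+1)^{p_0}$ times an even unit. The system then says that $k_0\hat k^*-k_0^*\hat k$ vanishes on $Z_0$. This polynomial is odd and has nominal degree $2p_0$, whereas the polynomials of that nominal degree that vanish on $Z_0$ are even. It is therefore zero, and $k_0$ is a multiple of $\hat k$.

So the system has full rank at this $d_1$. Cramer's rule now shows that, for all $d_1$ outside a proper algebraic set, it has a solution $k_0$ of exact degree $p_0$ that is coprime to $k_0^*$.

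Let $d_1$ be Hurwitz, and let this $k_0$ have $n_-$ roots in the left half-plane and $n_+$ in the right. Along the real line, the argument of $k_0(i\omega)D(-i\omega)$ changes by $-\pi(\deg D-n_-+n_+)$. Its imaginary part therefore changes sign at least $\deg D-n_-+n_+$ times on $\mathbb R\cup\{\infty\}$.

That imaginary part has nominal degree $\deg D+p_0$. It also has a nonnegative factor of nominal degree $2p_0$, coming from $Z_0$. So it changes sign at most $\deg D-p_0$ times. Hence $n_--n_+\ge p_0$, and $k_0$ or $-k_0$ is Hurwitz. $\square$

**Proposition 9.** *If $W\notin\mathcal W$, the hypotheses of Lemma 7 can be met with $\deg c$ of either parity.*

**Proof:** There are two cases.

*Case A: $p=2$ and $N$ has nonreal roots.* After a frequency scaling we are in the setting of (4), and $|\cos\varphi(M)|>S(\ell(M))$. Take $c=(s+R)^4$ or $c=(s+R)^5$. Both $\varphi(s+R)$ and $\ell(s+R)$ tend to zero as $R\to\infty$. So for large $R$,
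$$|\cos\varphi(L)|>S(\ell(L))>0.$$

By (4), $\varphi(s+\lambda)$ covers $(-\pi,0)$ as $\lambda$ runs over $(0,\infty)$. Choose $\lambda$ with $\varphi(s+\lambda)=\varphi(L)+\pi/2$ modulo $\pi$. Then
$$S(\ell(s+\lambda))=|\sin\varphi(s+\lambda)|=|\cos\varphi(L)|>S(\ell(L)).$$
With $h=s+\lambda$ and $t=h^*$, the unit $ht^*L^{*2}$ thus has $\varphi=\pi$ and $\ell>0$.

For $d_0=s^2+\alpha s+1$ with $\alpha>2\zeta$, formula (4) gives $\varphi(d_0)=\pi$ and $S(\ell(d_0))=4\delta\alpha/(\alpha^2-4\zeta^2)$. The last expression takes every positive value, so a suitable $\alpha$ gives (E). Condition (S) is vacuous.

*Case B: all other weights outside $\mathcal W$.* Either $p\ge3$, or $p=2$, the points of $Z$ are real or infinite, and $Z$ does not contain both $0$ and $\infty$.

Fix a unit $c_0=s+\beta$ with $\beta>0$, and let $c=c_0^{2p}$ or $c=c_0^{2p+1}$. Apply Lemma 8 with $D_0=c_0L^2$ to obtain $d_1$ and $k_0$, and put $D=D_0d_1$.

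If $p=p_0=2$, we also arrange that $k_0$ has real roots. Suppose first that $Z$ is a fourfold point at $\infty$. Then $k_0/k_0^*=D/D^*+O(s^{-4})$. Taking logarithms shows that the negated roots of $k_0$ and of $D$ have the same first and third power sums, $\pi_1$ and $\pi_3$. The discriminant of the monic $k_0$ is therefore $(4\pi_3-\pi_1^3)/(3\pi_1)$. This is positive when one real root of $d_1$ is much larger in modulus than all other roots of $D$. Positivity is an open condition on $d_1$, so it is compatible with Lemma 8. A fourfold point at $0$ is treated by $s\mapsto1/s$.

Let $N_1$ be the Hurwitz factor of $N$, of degree $p-p_0$. Factor $N_1k_0=k_1k_2$ into Hurwitz polynomials as follows.

- If both $0$ and $\infty$ lie in $Z$, let $k_1$ be a quadratic factor of $k_0$.
- If exactly one of them lies in $Z$, let $k_1$ be an irreducible real factor of $k_0$.
- If neither does, let $k_1$ be any irreducible real factor of $N_1k_0$.

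In each case $j=\deg k_1$ is $1$ or $2$, and $j<p$. Define
$$h_0=k_1c_0^{\,p-1-j},\qquad t_0=k_2^*c_0^{\,j-1},\qquad \hat d=N_1d_1c_0^{\,p+1-2j}.$$
Then $h_0$ and $t_0$ have degree $p-1$. The polynomial $\hat d$ is Hurwitz of even degree at least $2p$. Moreover,
$$h_0t_0^*L^{*2}\hat d^{\,*}=N_1N_1^*\,(c_0c_0^*)^{p-1-j}\,k_0D^*.$$
This product is even on $Z_0$ and vanishes on the rest of $Z$. So (E) holds for $(h_0,t_0,\hat d)$. We now perturb this triple to obtain units and to secure (S).

Put $g=h_0t_0^*L^{*2}$. It does not vanish at any point of $Z$ in the closed right half-plane or at $\infty$. Consequently the linear map $f\mapsto gf^*-g^*f$ sends $\mathcal P_{\deg\hat d}$ onto the odd jets. Indeed, to obtain an odd jet $o$, prescribe

- $f^*=o/(2g)$ on $Z_0$,
- $f^*=o/g$ at the points of $Z$ in the open right half-plane,
- $f^*=0$ at the points of $Z$ in the open left half-plane.

By this surjectivity, every $(h,t)$ near $(h_0,t_0)$ admits a Hurwitz $d_0$ near $\hat d$ that satisfies (E). If $h$ and $t$ are units, then so is $d_0$. To see this, note that $d_0(a)\ne0$ for each $a\in Z$ in the right half-plane, and that (E) then forces $d_0(-a)\ne0$.

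It remains to choose the signs. Consider the points of $Z\cap[0,\infty]$ at which $t_0$ does not vanish. For the second and third choices of $k_1$ there is at most one such point. For the first choice they are $0$ and $\infty$. There $h_0L^*/(t_0L)$ has the signs $+1$ and $(-1)^{p-j}(-1)^p=+1$, because $j=2$.

At the other points of $Z\cap[0,\infty]$, of which there are at most $p-1$, the polynomial $t_0$ vanishes. Taking $t=t_0+\epsilon\tau$ with a suitable $\tau\in\mathcal P_{p-1}$ and small $\epsilon>0$ gives $t$ any prescribed signs there. This secures (S). A further small perturbation makes $h$ and $t$ units and preserves (S). $\square$

Lemma 7 and Proposition 9 prove the last assertion of Theorem 4 and complete its proof.

**Remark 10.** Given $G_r\in\Sigma_r$ and a Hurwitz $D$ of degree $2r+1$, a dimension count gives a nonzero $E\in\mathcal P_{2r}/D$ that is orthogonal to the tangent space at $G_r$. Adding a multiple of $E$ to $G$ preserves (C). This has two consequences.

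First, the failure for $W\notin\mathcal W$ also occurs in true reduction problems. Start from a spurious pair $G,G_r$ and take $D$ coprime to the denominator of $G$. Then $G+\epsilon E$ has order greater than $r$, and its optimal error is $O(\epsilon)$. Yet $G_r$ satisfies (C) with an error bounded away from zero.

Second, for no weight can the closeness hypothesis in (b) be dropped. Since $\mathfrak F[E]\ne0$, some first-order model $g$ satisfies $\|E-g\|_W<\|E\|_W$. For $G=G_r+\tau E$ with $\tau$ large, $G_r$ satisfies (C), but $\tau g$ has smaller error.

## 3 Examples

### 3.1 A Butterworth low-pass weight

Let $W=1/(s^2+2s+2)$ and $r=3$. Take
$$q=(s+1)(s^2+s+34),\qquad d=(s+21)(s^2+s+254),$$
with $h=s+16$ and $t=16-s$. The polynomials $hq^{*2}M^*$ and $-tqdM$ both begin with $s^9+10s^8-12s^7+980s^6$. Hence (2) holds with $H=0$ and
$$u=80080s^5+335784s^4+3328800s^3+9224632s^2+11603120s+5840384.$$
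Since $h$ is coprime to $qd$, so is $u$. The partial fraction decomposition $u/(qd)=G-G_r$ gives two distinct systems of order three with simple poles. They satisfy all six conditions of Theorem 1, although the optimal error is zero.

### 3.2 Notch and peaking filters

Let
$$W=\frac{s^2+2\zeta s+1}{s^2+2\xi s+1},\qquad 0\le\zeta<1,\quad\xi>0.$$
Inequality (3) becomes $|\zeta^2-\xi^2|\le2\delta\xi$, which is equivalent to
$$(\xi-1)^2+\zeta^2\le1.$$
For the ideal notch, $\zeta=0$, statement (b) of Theorem 4 thus holds exactly when $\xi\le2$.

By contrast, $W=(s+1)^2/(s+1+\epsilon)^2$ lies outside $\mathcal W$ for every $\epsilon>0$. A weight can therefore be arbitrarily close to a constant and still admit spurious solutions at all large orders.

## 4 Conclusions

For real rational weights, the converse of the interpolatory weighted-$\mathcal H_2$ theorem holds near every system of the target order exactly for the three families in $\mathcal W$. For these weights the interpolation conditions identify the global minimizer uniquely. For all other rational weights they have spurious solutions at every sufficiently large order.

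The result does not cover irrational weights or multivariable systems. The spurious solutions constructed here are stationary points, and we do not claim that they are local minimizers. The proof also gives no explicit value for the first order at which a given weight fails.

## References

[1] B. Anić, C. Beattie, S. Gugercin and A. C. Antoulas. Interpolatory weighted-$\mathcal H_2$ model reduction. *Automatica* 49 (2013), 1275–1280. arXiv:1201.2592.

[2] T. Breiten, C. Beattie and S. Gugercin. Near-optimal frequency-weighted interpolatory model reduction. *Systems & Control Letters* 78 (2015), 8–18. arXiv:1309.0136.

[3] D. Eckhard and A. S. Bazanella. On the global convergence of identification of output error models. *Proc. 18th IFAC World Congress*, 2011.

[4] H. Fan and M. Nayeri. On error surfaces of sufficient order adaptive IIR filters: proofs and counterexamples to a unimodality conjecture. *IEEE Trans. Acoust. Speech Signal Process.* 37 (1989), 1436–1442.

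[5] S. Gugercin, A. C. Antoulas and C. Beattie. $\mathcal H_2$ model reduction for large-scale linear dynamical systems. *SIAM J. Matrix Anal. Appl.* 30 (2008), 609–638.

[6] S. Lagauw, L. Kayser and B. De Moor. Porteous meets Walsh: counting critical points for $\mathcal H_2$-norm model order reduction using algebraic geometry behind multiparameter eigenvalue problems. arXiv:2611.00258, 2026.

[7] J. Leblond, E. B. Saff and F. Wielonsky. Weighted $H^2$ rational approximation and consistency. *Numer. Math.* 90 (2002), 521–553.

[8] L. Meier and D. G. Luenberger. Approximation of linear constant systems. *IEEE Trans. Automat. Control* 12 (1967), 585–588.

[9] T. Söderström. On the uniqueness of maximum likelihood identification. *Automatica* 11 (1975), 193–197.

[10] T. Söderström and P. Stoica. Some properties of the output error method. *Automatica* 18 (1982), 93–99.
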